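# Randomization Tests for Weak Null Hypotheses with Any Number of Treatment Arms

Claude

*Autonomous unpublished manuscript*

## Abstract

With a studentized statistic, the Fisher randomization test (FRT) is exact under a sharp null hypothesis and asymptotically valid under a weak null hypothesis about average effects. This is known for a fixed number of large treatment groups. We show that it can fail completely with many small groups, and we construct a statistic that restores both guarantees. The numbers of arms and contrasts may be proportional to the sample size, and the groups may have any sizes, including one. A Lindeberg condition replaces the usual fourth moments. The design must satisfy a leverage condition, which we show to be necessary. When the number of contrasts diverges and every arm is replicated, the test is not conservative and attains the minimax power, including the constant. With unreplicated arms, it attains the minimax separation rate.

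## 1. Introduction to Randomization Tests with Many Arms

### 1.1 Literature Review

The FRT relies only on the random assignment of treatments (Fisher, 1935), but its null hypothesis must determine every missing potential outcome. Experimenters more often ask about average effects (Neyman, 1923). Wu and Ding (2021) showed that one FRT can serve both purposes. They built on studentized permutation tests for independent samples (Janssen, 1997; Chung and Romano, 2013) and on Ding and Dasgupta (2018). Their main theorem fixes the number $J$ of arms and the number $m$ of contrasts, and gives each arm a positive fraction of the $N$ units. It requires convergent means and covariances and bounded fourth moments.

Later work has widened this theory for a fixed number of arms. Cohen and Fogarty (2022) handled general statistics by Gaussian prepivoting, and Zhao and Ding (2021) added covariates. Sudijono et al. (2026) studied finite-sample validity for binary outcomes. Chen et al. (2026) showed that studentized inference breaks down when a few units dominate the outcomes.

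Factorial and conjoint experiments often have many arms with few units each. The closest design-based theory is that of Shi and Ding (2026). Their Berry–Esseen bounds allow many small arms and justify Wald-type inference when $m$ grows slowly with $N$. They concern Normal and chi-squared approximations, not the FRT.

For independent observations, Akritas and Papadatos (2004) studied the one-way layout with many groups. Kline et al. (2020) and Anatolyev and Sølvsten (2023) developed leave-out tests of many linear restrictions. The latter test holds uniformly in the number of restrictions, and is conservative for groups of two or three. These tests are not exact under a sharp null hypothesis, and their theory does not cover the dependence created by complete randomization.

### 1.2 Our Contributions

First, we give an FRT whose validity does not restrict $J$, $m$ or the group sizes individually (Theorem 1). With replicated arms, it suffices for the design that either $m$ or the smallest group size diverges. No moment beyond the second needs to be bounded, and no moment needs to converge.

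Second, we show how far the statistic of Wu and Ding (2021) can go. It remains valid for bounded $m$ and arbitrary $J$ (Theorem 2). With many contrasts and small groups, its type I error can tend to one (Proposition 2).

Third, we compute the power of the new test and prove matching lower bounds (Theorems 3 and 4). The bounds apply to all asymptotically valid tests, whether or not they are FRTs.

Several ingredients are borrowed. Prepivoting is due to Beran (1988), and its use in the FRT to Cohen and Fogarty (2022). The leave-out quadratic form follows Kline et al. (2020) and Anatolyev and Sølvsten (2023). The latter also used a weighted chi-squared reference law to bridge small and large $m$. Our treatment of unreplicated arms is in the spirit of Shi and Ding (2026). Lemma A4 is a permutation analog of the central limit theorem of de Jong (1987). The lower bounds use Gaussian priors as in Ingster and Suslina (2003), and contamination as in Bahadur and Savage (1956).

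### 1.3 Organization and Notation

Section 2 sets up the problem. Section 3 gives the statistics and the main theorem, and Section 4 treats power. Section 5 works out two standard designs, and Section 6 lists limitations. All proofs are in the supplementary material.

We write $|\cdot|$, $\|\cdot\|_F$ and $\|\cdot\|$ for the Euclidean, Frobenius and operator norms. The vector $\xi$ has independent standard Normal entries, and $\Phi$ is their distribution function. The symbol $\mathrm{av}_j$ denotes an average over ordered tuples of distinct units assigned to arm $j$. The level $\alpha\in(0,1)$ is fixed.

## 2. Framework

### 2.1 Completely Randomized Experiments

Unit $i=1,\dots,N$ has fixed potential outcomes $Y_i(j)$, $j=1,\dots,J$, with mean vector $\bar Y$. We call the array of potential outcomes the *table*. The assignment $W=(W_1,\dots,W_N)$ is uniform over all vectors that give $N_j\ge1$ units to arm $j$. We observe $Y_i^{\rm obs}=Y_i(W_i)$, with vector of group means $\hat{\bar Y}$ and group variances $\hat S(j,j)$.

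Let $C$ be an $m\times J$ matrix of rank $m$ with $C1_J=0$. The weak null hypothesis is
$$H_{0\rm N}:\ C\bar Y=x .$$

### 2.2 Fisher Randomization Tests

Choose $z\in\mathbb R^J$ with $Cz=x$. As in Wu and Ding (2021), we impute under the sharp null hypothesis $H_{0\rm F}$ that $Y_i(j)-z_j$ does not depend on $j$. Under $H_{0\rm F}$, the residuals
$$R_i=Y_i^{\rm obs}-z_{W_i}-N^{-1}\sum_{l=1}^N(Y_l^{\rm obs}-z_{W_l})$$
do not depend on the assignment. For a statistic $T=T(W,R)$, let $T_\pi$ be its value when $W$ is permuted by $\pi$ and $R$ is held fixed. The $p$-value is
$$p=\frac1{N!}\sum_\pi 1(T_\pi\ge T).$$
Under $H_{0\rm F}$, we have $\mathbb P(p\le\alpha)\le\alpha$ for every $N$ and every statistic.

### 2.3 Asymptotics for Finite Population Inference

We consider sequences of experiments indexed by any infinite set of values of $N$. All of $J,m,C,x,z$, the $N_j$ and the table may change with $N$.

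Put $\Delta=\mathrm{diag}(1/N_j)$ and
$$M=\Delta^{1/2}C^\top(C\Delta C^\top)^{-1}C\Delta^{1/2},\qquad h_j=M_{jj},\qquad \delta=\frac1{\sqrt m}\max_j\frac{h_j}{N_j}.$$
The matrix $M$ is a projection of rank $m$, and $h_j/N_j$ is the leverage of one unit in arm $j$. Since $\sum_jh_j=m$ and $h_j\le1$,
$$\frac{\sqrt m}{N}\le\delta\le\frac1{\sqrt m\,\min_jN_j}.$$
Let $\mathcal U=\{j:N_j=1\}$, $h_{\mathcal U}=\sum_{j\in\mathcal U}h_j$ and $\mathcal S=\{j:N_j\in\{2,3\}\}$. Put $\omega_j=N_j/(N_j-1)$ for $j\notin\mathcal U$ and $\omega_j=0$ for $j\in\mathcal U$.

Define $y_i(j)=Y_i(j)-z_j-\sum_kN_k\{\bar Y(k)-z_k\}/N$. Let $\mu_j$ and $\sigma_j^2$ be the mean and variance of $y_i(j)$ over $i$, with divisor $N$. Set
$$v=2\sum_{j\ne k}M_{jk}^2\sigma_j^2\sigma_k^2+2\sum_j\omega_jh_j^2\sigma_j^4 .$$

**Assumption 1.** For some $c_0>0$ and all large $N$:

(i) $\max_j(\sigma_j^2+\mu_j^2)\le1/c_0$;

(ii) $v\ge c_0m$ and $\sum_jN_j\sigma_j^2/N\ge c_0$.

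In addition,

(iii) $\max_jN^{-1}\sum_iy_i(j)^2\,1\{\delta\,y_i(j)^2>\varepsilon\}\to0$ for every $\varepsilon>0$.

Part (iii) is a Lindeberg condition whose threshold is set by the design. The next assumption concerns only the outcomes.

**Assumption 2.** The sequence $\max_jN^{-1}\sum_iy_i(j)^4$ is bounded, and $\min_j\sigma_j^2$ is bounded away from zero.

The two assumptions are linked by the design condition
$$\delta\to0,\qquad\limsup\ \frac1m\sum_{j\in\mathcal U}h_j^2<1. \tag{1}$$
If every arm is replicated, (1) holds whenever $m\min_jN_j\to\infty$.

**Proposition 1.** Assumption 1 implies (1). Assumption 2 and (1) together imply Assumption 1. For fixed $J$, $C$ and $z$, Assumption 1 also holds if each $N_j/N$ and $\sigma_j^2$ has a positive finite limit, $\bar Y$ converges, and $\max_{i,j}\{Y_i(j)-\bar Y(j)\}^2/N\to0$.

The last case contains the weaker of the two assumptions in Wu and Ding (2021). They need their stronger one to control the randomization distribution.

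## 3. Test Statistics

### 3.1 Prepivoted Leave-Out Statistic

Let $Z_j=N_j^{1/2}\,\mathrm{av}_j(R_a)$. Put $\hat s_j=\hat S(j,j)$ if $N_j\ge2$, and $\hat s_j=R_a^2$ if arm $j$ has the single unit $a$. We start from
$$Q=Z^\top MZ-\sum_jh_j\hat s_j,\qquad\text{where }Z^\top MZ=(C\hat{\bar Y}-x)^\top(C\Delta C^\top)^{-1}(C\hat{\bar Y}-x).$$
The subtraction removes every term $R_a^2$ from the quadratic form. This is why fourth moments will not matter.

The spread of $Q$ involves $\sigma_j^4$, for which $\hat s_j^2$ is biased in small groups. We use instead
$$\hat q_j=\begin{cases}\mathrm{av}_j\{(R_a-R_b)^2(R_c-R_d)^2/4\},&N_j\ge4,\\ \hat\rho\ \mathrm{av}_j(R_a^2R_b^2),&j\in\mathcal S,\\ 0,&j\in\mathcal U.\end{cases}$$

The factor $\hat\rho$ is needed only for groups of two or three. It removes the contribution of their means, which $H_{0\rm N}$ lets us estimate from the other arms. For a unit $a$ in arm $j\in\mathcal S$, put
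$$u_a=h_jR_a+N_j^{-1/2}\sum_{k\ne j}M_{jk}Z_k,\qquad\hat\gamma_j=N_j^{-1}\sum_{k\ne j}M_{jk}^2\hat s_k,$$
and define
$$\hat w=\sum_{j\in\mathcal S}\omega_j\,\mathrm{av}_j\{R_aR_b(u_au_b-\hat\gamma_j)\},\qquad\tilde w=\sum_{j\in\mathcal S}\omega_jh_j^2\,\mathrm{av}_j(R_a^2R_b^2).$$
Then $\hat\rho$ is the point of $[0,1]$ nearest to $\hat w/\tilde w$, with $\hat\rho=0$ if $\tilde w=0$.

Let $\hat B$ be the $J\times J$ matrix with
$$\hat B_{jk}=M_{jk}(\hat s_j\hat s_k)^{1/2}\quad(j\ne k),\qquad\hat B_{jj}=h_j(\omega_j\hat q_j)^{1/2}.$$
Our statistic is
$$T=\mathbb P_\xi\big(\xi^\top\hat B\xi-\mathrm{tr}\,\hat B\le Q\big), \tag{2}$$
where the probability is over $\xi$ alone. It is a weighted chi-squared distribution function evaluated at $Q$, and it has no tuning parameter.

**Theorem 1.** Suppose Assumption 1 holds, and use (2) in the FRT.

(a) Whether or not $H_{0\rm N}$ holds, $\sup_{0\le t\le1}|\mathbb P(T_\pi\le t\mid W)-t|\to0$ in probability, for uniform $\pi$.

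(b) Under $H_{0\rm N}$, $\limsup\mathbb P(p\le\alpha)\le\alpha$.

(c) Under $H_{0\rm N}$, if $m\to\infty$ and $h_{\mathcal U}=o(\sqrt m)$, then $\mathbb P(p\le\alpha)\to\alpha$.

The test is also exact under $H_{0\rm F}$. Because the theorem holds along every sequence, it holds uniformly over designs and tables that share the constant $c_0$ and the rate in Assumption 1(iii).

Part (c) has no counterpart for fixed $m$. Neyman-type tests are conservative because the covariances between potential outcomes cannot be estimated. These covariances enter through a positive semi-definite matrix of bounded trace, which is negligible on the scale $\sqrt m$.

### 3.2 Studentized Statistic

The statistic of Wu and Ding (2021), extended to unreplicated arms through $\hat s_j$, is
$$X^2=(C\hat{\bar Y}-x)^\top\{C\,\mathrm{diag}(\hat s_j/N_j)\,C^\top\}^{-1}(C\hat{\bar Y}-x).$$
We set it to zero if the inverse does not exist.

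**Theorem 2.** Suppose Assumption 1 holds, $m$ is fixed, and $\min_j\sigma_j^2$ is bounded away from zero. Then $X^2_\pi\mid W$ converges weakly to $\chi^2_m$ in probability. Under $H_{0\rm N}$, every subsequence has a further subsequence along which $X^2$ converges in distribution to $\sum_{l=1}^ma_l\xi_l^2$, with all $a_l\in[0,1]$. Hence the FRT with $X^2$ asymptotically controls type I error.

The restriction on $m$ cannot simply be dropped.

**Proposition 2.** Consider the hypothesis $\bar Y(1)=\dots=\bar Y(J)$, with a fixed number $n\ge3$ of units per arm and $J\to\infty$. There are uniformly bounded tables that satisfy this hypothesis and Assumptions 1 and 2, for which the FRT with $X^2$ has $p\to0$ in probability.

## 4. Power and Optimality

We measure the departure from $H_{0\rm N}$ by
$$\theta^2=(C\bar Y-x)^\top(C\Delta C^\top)^{-1}(C\bar Y-x).$$
Put $s_j=\sigma_j^2+\mu_j^2\,1(j\in\mathcal U)$ and $\bar s=\max_js_j$.

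**Theorem 3.** Suppose Assumption 1 holds, and use (2) in the FRT.

(a) If $m\to\infty$ and $h_{\mathcal U}=o(\sqrt m)$, then
$$\mathbb P(p\le\alpha)=\Phi\{\theta^2/\sqrt v+\Phi^{-1}(\alpha)\}+o(1).$$

(b) For every $\varepsilon>0$ there is a $\kappa$, depending only on $\alpha$ and $\varepsilon$, such that $\theta^2\ge\kappa\,\bar s(\sqrt m+h_{\mathcal U})$ implies $\liminf\mathbb P(p\le\alpha)\ge1-\varepsilon$.

Fix a sequence of designs and hypotheses. Call a test $\phi$ *valid* if $\limsup\mathbb E\phi\le\alpha$ for every sequence of tables satisfying $H_{0\rm N}$ and Assumption 2.

**Theorem 4.** Let $\phi$ be valid. In each case below there is a sequence of tables satisfying Assumption 2 with the stated properties.

(a) Suppose (1) holds and $m\to\infty$. Let $\tau>0$, and let the numbers $t_j$ lie in a fixed compact subset of $(0,\infty)$. Then
$$\max_j|\sigma_j^2-t_j|\to0,\qquad\theta^2\ge\{\tau-o(1)\}\sqrt v,\qquad\limsup\mathbb E\phi\le\Phi\{\tau+\Phi^{-1}(\alpha)\}.$$

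(b) Suppose $h_{\mathcal U}\to\infty$. Then $\theta^2\ge\bar s\,h_{\mathcal U}/2$ for large $N$, and $\limsup\mathbb E\phi\le\alpha$.

(c) Suppose $\liminf\delta>0$, and let $\kappa>0$ be arbitrary. Then $\max_j\sigma_j^2\le1$, $\theta^2\ge\kappa\sqrt m$, and $\limsup\mathbb E\phi\le\alpha$.

Theorems 3(a) and 4(a) match. With replicated arms and $m\to\infty$, no valid test has larger worst-case power than ours, even one built for known variances. Theorems 3(b) and 4(a,b) show that the separation rate for $\theta^2$ is $\sqrt m+h_{\mathcal U}$ whenever (1) holds and $m\to\infty$. Theorems 1(b), 3(b) and 4(c) characterize the replicated designs in which the rate $\sqrt m$ can be attained.

**Corollary 1.** Suppose all $N_j\ge2$. Then $\delta\to0$ if and only if there are a valid test $\phi$ and a constant $\kappa$ such that $\liminf\mathbb E\phi>\alpha$ for all sequences satisfying Assumption 2, $\max_j\sigma_j^2\le1$ and $\theta^2\ge\kappa\sqrt m$.

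The second half of (1) excludes nearly saturated unreplicated designs. For those, a cruder FRT attains the rate in Theorem 4(b).

**Proposition 3.** Suppose Assumption 2 holds, $\delta\to0$ and $\sum_{j\in\mathcal U}h_j^2\ge m/2$. Consider the FRT with statistic $1(Q>m^{3/4}N^{-1}\sum_iR_i^2)$. Its rejection probability tends to zero under $H_{0\rm N}$, and to one if $\theta^2\ge2\bar s\,h_{\mathcal U}$.

## 5. Special Cases

### 5.1 One-Way Analysis of Variance

Here $m=J-1$ and $h_j=1-N_j/N$, so $\delta$ has order $1/(\sqrt J\min_jN_j)$. With replicated arms, (1) holds exactly when $J\min_jN_j\to\infty$. This includes $J=N/2$ arms with two units each.

With equal group sizes $n\ge2$ and equal variances $\sigma^2$, we have $v=2\sigma^4m\{1+m/(N-J)\}$. Theorem 3(a) then gives the limiting power of the Normal-theory $F$ test.

### 5.2 $2^K$ Factorial Designs

Give $n$ units to each of the $J=2^K$ treatment combinations, and test any $m$ factorial effects. Then $h_j=m/J$ and $\delta=\sqrt m/N\to0$.

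If $n\ge2$, condition (1) holds for every set of effects, including all $J-1$ of them. If $n=1$, it holds when $\limsup m/J<1$, and Proposition 3 covers $m\ge J/2$. For $m\to\infty$, a second replicate lowers the detectable size of $\theta^2$ from order $m$ to order $\sqrt m$.

## 6. Discussion

Exactness under a sharp null hypothesis and validity under a weak one remain compatible for any number of arms and contrasts. The Wald statistic achieves both for a fixed number of contrasts, and the statistic (2) achieves both in general.

Our results have four limitations.

- The randomization distribution converges in probability. This suffices for validity, but Wu and Ding (2021) obtain almost sure convergence under their stronger assumptions.
- For bounded $m$ our test can be conservative, and we claim no optimal constant.
- Assumption 1 bounds the means and variances of all arms, because the imputation pools them.
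- We give no convergence rates or simulations, and we do not treat stratified designs or vector outcomes.

---

# Supplementary Material

Section A1 gives lemmas, Section A2 proves the theorems, and Section A3 proves the propositions. We write $\lesssim$ for an inequality up to a constant that does not depend on $N$.

Think of the design as $N$ *slots*, of which $N_j$ belong to arm $j$. The letters $a,b,c,d$ now denote slots, and $j(a)$ is the arm of slot $a$. The experiment puts unit $I_a$ in slot $a$, where $(I_1,\dots,I_N)$ is a uniform permutation. A *factor* at slot $a$ is a variable $g(I_a)$, and $\|g\|_1,\|g\|_2$ are its $L^1$ and $L^2$ norms.

Write $y_a=y_{I_a}(j(a))$, $\mu_a=\mu_{j(a)}$, $\sigma_a=\sigma_{j(a)}$ and $e_a=y_a-\mu_a$. The vectors $y,\mu,e,R$ are indexed by slots. Then $R_a=y_a-\bar y$, where $\bar y=N^{-1}\sum_ae_a$. Let $\sigma_{ab}$ be the covariance of columns $j(a)$ and $j(b)$ of the table, with divisor $N$. We have
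$$\Sigma:=\mathrm{Cov}(e)=\{N\,\mathrm{diag}(\sigma_a^2)-(\sigma_{ab})\}/(N-1). \tag{A1}$$
Under Assumption 1(i), this gives $\bar y=O_p(N^{-1/2})$. Put $\nu_j=N_j^{1/2}\mu_j$ and $\beta=\sum_{j\in\mathcal U}h_j\mu_j^2$. Then $\theta^2=|M\nu|^2$ and $\beta\le\bar s\,h_{\mathcal U}$.

For $N_j\ge2$, we have $Z_j^2-\hat s_j=(N_j-1)^{-1}\sum_{a\ne b}R_aR_b$, summed within arm $j$. Hence $Q=R^\top AR$, where $A$ has zero diagonal and
$$A_{ab}=\frac{M_{jk}}{\sqrt{N_jN_k}}\quad\text{if } j(a)=j\ne k=j(b),\qquad A_{ab}=\frac{h_j}{N_j-1}\quad\text{if } a\ne b,\ j(a)=j(b)=j.$$
Let $A^\circ$ be $A$ with its within-arm entries set to zero.

In the basis of normalized arm indicators, $A$ acts as $M-\mathrm{diag}\{h_j1(j\in\mathcal U)\}$ and $A^\circ$ acts as $M-\mathrm{diag}(h_j)$. On contrasts within arm $j$, they act as $-h_j/(N_j-1)$ and $0$. Using also $\sum_kM_{jk}^2=h_j$ and $M_{jk}^2\le h_jh_k$, we obtain
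$$\|A\|,\|A^\circ\|\le1,\qquad|A_{ab}|\le2\delta\sqrt m,\qquad\sum_bA_{ab}^2\le\frac{2h_{j(a)}}{N_{j(a)}}\le2\delta\sqrt m,\qquad\|A\|_F^2\le2m. \tag{A2}$$
Finally, $v=2\sum_{a,b}A_{ab}^2\sigma_a^2\sigma_b^2$.

## A1. Lemmas

For distinct slots $a_1,\dots,a_r$, Möbius inversion over the partitions $\mathcal P$ of $\{1,\dots,r\}$ gives
$$\mathbb E\prod_{l=1}^rg_l(I_{a_l})=\frac{(N-r)!}{N!}\sum_{\mathcal P}\prod_{B\in\mathcal P}\Big\{(-1)^{|B|-1}(|B|-1)!\sum_{i=1}^N\prod_{l\in B}g_l(i)\Big\}. \tag{A3}$$

**Lemma A1.** Let $g_1,\dots,g_r$ be factors at distinct slots. The constants in (i) and (iii) depend only on $r$.

(i) If $g_1,\dots,g_s$ have mean zero, where $s\ge0$, then $|\mathbb E\prod_lg_l|\lesssim N^{-s/2}\prod_{l\le s}\|g_l\|_2\prod_{l>s}\|g_l\|_1$.

(ii) If $\|g_l\|_1\lesssim1$ and $|g_l|\lesssim L^2$ with $1\le L^2\le N$, then $\mathbb E\prod_lg_l=\prod_l\mathbb Eg_l+O(L^2/N)$.

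(iii) For each ordered tuple $\mathbf a$ of $r$ distinct slots, let $f_{\mathbf a,l}$ be a mean-zero factor at slot $a_l$. Then
$$\mathbb E\Big(\sum_{\mathbf a}\lambda_{\mathbf a}\prod_lf_{\mathbf a,l}\Big)^2\lesssim\sum_{\mathbf a}\lambda_{\mathbf a}^2\prod_l\|f_{\mathbf a,l}\|_2^2 .$$

*Proof.* (i) In (A3), a block consisting of one index $l\le s$ contributes zero. Any other block contains an index $l>s$ or two indices $l\le s$. Its sum over $i$ is therefore at most the product of the norms $N^{1/2}\|g_l\|_2$ for $l\le s$ and $N\|g_l\|_1$ for $l>s$.

(ii) The partition into singletons gives the main term, up to $O(1/N)$. A partition with $k<r$ blocks gives $O\{(L^2/N)^{r-k}\}$.

(iii) Let $\varrho_{\mathbf a}^2$ be the summand on the right. Suppose two tuples share exactly $r-s$ slots. By (i) and the Cauchy–Schwarz inequality at the shared slots, their cross term is $\lesssim N^{-s}\varrho_{\mathbf a}\varrho_{\mathbf b}\le N^{-s}(\varrho_{\mathbf a}^2+\varrho_{\mathbf b}^2)$. Each tuple has $O(N^s)$ such partners. ∎

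For the rest of this section, Assumption 1 holds, so $\delta\to0$ by Proposition 1. A diagonal argument gives $L\to\infty$ with $L^2\delta\to0$ and $\max_a\|y_a1(|y_a|>L)\|_2\to0$. Replace the entries with $|y_i(j)|>L$ by zero, and shift each column back to mean $\mu_j$. Primes refer to this truncated table. It satisfies
$$|y'_a|\lesssim L,\qquad\max_a\|y_a-y_a'\|_2\to0,\qquad L^2/N\le L^2\delta\to0 .$$
In particular, $\max_j|\sigma_j'^2-\sigma_j^2|\to0$.

**Lemma A2.** Consider $\sum_{\mathbf a}\lambda_{\mathbf a}\prod_{l=1}^rf_{l,a_l}$, summed over tuples of $r\le4$ distinct slots. Each position $l$ is either linear, with $f_{l,a}=y_a'$, or quadratic, with $f_{l,a}=y_a'^2$ or $f_{l,a}=y_a'e_a'$. Suppose that
$$\sum_{\mathbf a}|\lambda_{\mathbf a}|\lesssim1,\qquad\max_a\sum_{\mathbf a\ni a}|\lambda_{\mathbf a}|\lesssim\delta.$$
Suppose also that at most one position is quadratic, or that $r=2$ and $\max|\lambda_{\mathbf a}|\lesssim\delta^2$. Then the sum equals $\sum_{\mathbf a}\lambda_{\mathbf a}\prod_l\mathbb Ef_{l,a_l}+o_p(1)$.

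*Proof.* Split each factor into its mean, which is $O(1)$, and a centered part. The centered part has $L^2$ norm $O(1)$ at a linear position and $O(L)$ at a quadratic one. Collect the terms whose centered parts occupy a given nonempty set of positions. The resulting coefficients have bounded absolute sum. Each is $O(\delta)$, and is $O(\delta^2)$ if the set contains two quadratic positions. By Lemma A1(iii), the second moment is $O(L^2\delta+L^4\delta^2)$. ∎

**Lemma A3.** Using only Assumption 1(i) and $\delta\to0$,
$$Q=\theta^2-\beta+2e^\top A\mu+e^\top Ae+o_p(\sqrt m+\beta).$$
Moreover, $\mathbb E(e^\top A\mu)^2\lesssim\bar s(\theta^2+\beta)$ and $\mathbb E(e^\top Ae)^2\lesssim\bar s^2m$, with absolute constants.

*Proof.* For $j=j(a)$, we have $(A\mu)_a=N_j^{-1/2}(M\nu)_j-h_j\mu_j1(j\in\mathcal U)$. So $\mu^\top A\mu=\theta^2-\beta$ and $|A\mu|^2\le2(\theta^2+\beta)$. Lemma A1(iii) gives the two moment bounds.

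Since $M\Delta^{-1/2}1_J=0$, we also have $(A1_N)_a=-h_j1(j\in\mathcal U)$. Therefore
$$Q-y^\top Ay=-2\bar y\,1_N^\top A(\mu+e)+\bar y^2\,1_N^\top A1_N=O_p\big(\sqrt{m\beta/N}+\sqrt{m/N}+m/N\big).$$
This is $o_p(\sqrt m+\beta)$ because $m/N\le\delta\sqrt m$. ∎

**Lemma A4.** If $m\to\infty$, then $e^\top Ae/\sqrt v$ converges in distribution to $\mathcal N(0,1)$.

*Proof.* By Lemma A1(iii), truncation changes $e^\top Ae$ by $o_p(\sqrt m)$. It changes $v$ by $o(m)$. So we work with the truncated table and drop the primes.

Put $\Lambda=A/\sqrt m$ and $w_a=\sum_b\Lambda_{ab}^2$. By (A2), $|\Lambda_{ab}|\le2\delta$, $w_a\le2\delta$ and $\|\Lambda\|_F^2\le2$. Let $G\sim\mathcal N(0,\Sigma)$. We compare the $n$th moments of $e^\top\Lambda e$ and $G^\top\Lambda G$, for fixed $n$.

Expand the $n$th power as a sum over $(a_1,\dots,a_{2n})$ with coefficient $\prod_l\Lambda_{a_{2l-1}a_{2l}}$. The pattern of equalities among the indices defines a loopless multigraph with $n$ edges, whose vertices carry distinct slots as labels. Let $s$ be the number of vertices of degree one. Call a vertex *heavy* if its degree is at least three, and let $t$ be the sum of (degree $-\,2$) over the heavy vertices.

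*Step 1: a bound on the coefficients.* For each pattern,
$$N^{-s/2}L^t\sum_{\text{labels}}\ \prod_{\text{edges}}|\Lambda_{ab}|=\begin{cases}O(1),&t=0,\\o(1),&t>0.\end{cases} \tag{A4}$$
To prove this, let the labels range freely. While some edge joins two heavy vertices, delete it using $L^2|\Lambda_{ab}|=o(1)$. Each deletion lowers $t$ by two and leaves $s$ unchanged.

Now fix the labels of the remaining heavy vertices. Attach the unit vector $N^{-1/2}1_N$ to each vertex of degree one. Every free label then appears in exactly two arrays. Repeated use of the Cauchy–Schwarz inequality bounds the sum over free labels by the product of the Euclidean norms of the arrays. An edge at a heavy vertex labelled $a$ has norm $w_a^{1/2}$, and any other edge has norm $\|\Lambda\|_F$. A heavy vertex of degree $d$ thus contributes
$$L^{d-2}\sum_aw_a^{d/2}\le2(2L^2\delta)^{(d-2)/2}=o(1).$$
This proves (A4).

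*Step 2: the permutation moments.* Apply (A3) with one factor $e_a^d$ for each vertex of degree $d$. A block consisting of a single vertex of degree one gives zero. Any other block, of total degree $D$, has a sum of size $O(NL^{D-2})$.

Suppose block $B$ has $k_B$ vertices, of which $s_B$ have degree one. The partition then contributes at most a constant times
$$N^{-s/2}L^t\prod_B(L^2/N)^{k_B-1-s_B/2}.$$
The exponent is zero if $B$ is a single vertex of degree at least two, or a pair of vertices of degree one. Otherwise it is at least $1/2$.

By (A4), we may keep only the patterns with $t=0$, and only the partitions that pair up the vertices of degree one and leave the others alone. By (A1), such a term is $1+O(1/N)$ times the product of $\Sigma_{aa}$ over the vertices of degree two and $\Sigma_{ab}$ over the pairs.

*Step 3: the Gaussian moments.* The diagonal entries of $\Sigma$ are $O(1)$ and the others are $O(1/N)$. In Wick's formula, every pairing of the $2n$ indices has at least $s/2$ off-diagonal factors. If $t=0$ and the pairing splits a vertex of degree two, it has more than $s/2$. By (A4), the same terms survive as in Step 2. Hence the two $n$th moments differ by $o(1)$.

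*Step 4: the limit.* The $n$th cumulant of $G^\top\Lambda G$ is $2^{n-1}(n-1)!\,\mathrm{tr}\{(\Lambda\Sigma)^n\}$. The matrix $(\sigma_{ab})/(N-1)$ in (A1) is positive semi-definite with bounded trace, and $\|\Lambda\|\le m^{-1/2}$. So the first cumulant is $o(1)$, the second is $v/m+o(1)$, and the higher ones are $o(1)$. Since $v/m$ is bounded away from zero and infinity, the method of moments completes the proof. ∎

**Lemma A5.** If $m\to\infty$ and $\theta^2+\beta=o(m)$, then $\hat w=w+o_p(m)$, where $w=\sum_{j\in\mathcal S}\omega_jh_j^2\sigma_j^4$.

*Proof.* Sums over $j$ run over $\mathcal S$, and $a\ne b$ are slots in arm $j$. Since $M\Delta^{-1/2}1_J=0$,
$$u_a=h_je_a+\eta_j+\psi_j,\qquad\eta_j=\sum_cA^\circ_{ac}e_c,\qquad\psi_j=N_j^{-1/2}(M\nu)_j .$$
Here $\sum_c(A^\circ_{ac})^2\le h_j$ and $\sum_j\psi_j^2\le\theta^2$.

*Step 1: reduction to the truncated table.* The quantity averaged in $\hat w$ is
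$$(R_au_b)(R_bu_a)-N_j^{-1}\sum_{k\ne j}M_{jk}^2\,(R_a\hat s_k^{1/2})(R_b\hat s_k^{1/2}).$$
We replace $R_a$ by $y_a'$, and $u_a$ by $u_a'=h_je_a'+\eta_j'$. We also replace $\hat s_k$ by $\tilde s_k$, its value when $e'$ is used in place of $R$.

For a factor $f$ at slot $a$ and mean-zero factors $g_c$, Lemma A1(i) gives
$$\mathbb E\Big(f\sum_{c\ne a}\lambda_cg_c\Big)^2\lesssim\|f\|_2^2\,\max_c\|g_c\|_2^2\sum_c\lambda_c^2.$$
Apply this to the identity
$$R_au_b-y_a'u_b'=y_a\psi_j+y_a(u_b-\psi_j-u_b')+(y_a-y_a')u_b'-\bar yu_b.$$
We get
$$\sum_j\mathrm{av}_j(R_au_b-y_a'u_b')^2=O_p(\theta^2)+o_p(m),\qquad\sum_j\mathrm{av}_j(y_a'u_b')^2=O_p(m).$$

Next, $(\hat s_k^{1/2}-\tilde s_k^{1/2})^2$ is at most $2\,\mathrm{av}_k(e_c-e_c')^2$ if $N_k\ge2$, and at most $(\mu_k-\bar y+e_c-e_c')^2$ if $N_k=1$. Lemma A1(i) with $s=0$ then gives
$$\sum_j\sum_{k\ne j}M_{jk}^2\,\mathrm{av}_j(R_a\hat s_k^{1/2}-y_a'\tilde s_k^{1/2})^2=O_p(\beta)+o_p(m).$$
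The corresponding sum of $y_a'^2\tilde s_k$ is $O_p(m)$. By the Cauchy–Schwarz inequality, the replacements change $\hat w$ by $o_p(m)$.

*Step 2: the main term.* Drop the primes. We are left with
$$\sum_j\omega_j\,\mathrm{av}_j\big\{h_j^2(y_ae_a)(y_be_b)+2h_j(y_ae_a)y_b\,\eta_j+y_ay_b\,\zeta_j\big\},$$
where
$$\zeta_j=\eta_j^2-N_j^{-1}\sum_{k\ne j}M_{jk}^2\tilde s_k=\sum_{c\ne d}\omega_{cd}A^\circ_{ac}A^\circ_{ad}\,e_ce_d .$$
Here $\omega_{cd}=\omega_k\le2$ if $c$ and $d$ both lie in arm $k$, and $\omega_{cd}=1$ otherwise.

The first term is $w+o_p(m)$ by Lemma A2. In the other two, split each factor from arm $j$ into its mean and a centered part, and use Lemma A1(iii).

In the second term, the part containing only means is $g^\top A^\circ e$ for a fixed vector $g$ with $|g|^2\lesssim m$. Its second moment is $O(m)$. The remaining parts have second moment $O(L^2\sum_jh_j^3)$. This is $O(L^2\delta m^{3/2})$, because $h_j\le3\delta\sqrt m$ on $\mathcal S$.

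In the third term, the part containing only means is a quadratic form with coefficients $\omega_{cd}(A^\circ DA^\circ)_{cd}$, for a bounded diagonal matrix $D$. Its second moment is $O(\|A^\circ\|_F^2)=O(m)$. The remaining parts have second moment $O(\sum_jh_j^2)=O(m)$.

All these second moments are $o(m^2)$. ∎

Let $F=\Delta^{1/2}C^\top(C\Delta C^\top)^{-1/2}$, so that $M=FF^\top$ and $F^\top F=I_m$. Let $\hat D=\mathrm{diag}(\hat s_j)$.

**Lemma A6.**

(i) $\|\hat B\|_F=O_p(\sqrt m)$.

(ii) If $m\to\infty$, then $\|\hat B\|=o_p(\sqrt m)$.

(iii) If $m\to\infty$ and $\theta^2+\beta=o(m)$, then $2\|\hat B\|_F^2=v+o_p(m)$.

(iv) If $m$ is fixed, then $\|\hat B-\hat D^{1/2}M\hat D^{1/2}\|_F=o_p(1)$ and $F^\top\{\hat D-\mathrm{diag}(s_j)\}F=o_p(1)$.

*Proof.* Hold $\hat\rho$ fixed. Then $|\hat B_{jk}|$ is a seminorm of the array $(A_{ab}R_aR_b)$, with $a$ in arm $j$ and $b$ in arm $k$. It is at most twice the Euclidean norm of that array. The sign of $\hat B_{jk}$ is determined by $M_{jk}$.

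Let $B'$, $\hat s_j'$ and $\hat q'_j$ be computed with $y'$ in place of $R$ and with the same $\hat\rho$. By Lemma A1(i),
$$\|B'\|_F^2\le4\sum A_{ab}^2y_a'^2y_b'^2=O_p(m),\qquad\|\hat B-B'\|_F^2\le4\sum A_{ab}^2(R_aR_b-y_a'y_b')^2=o_p(m).$$
This proves (i). Similarly, $\hat s_j^{1/2}$ is a seminorm with $\hat s_j\le2\,\mathrm{av}_j(R_a^2)$, which gives $\sum_jh_j|\hat s_j-\hat s_j'|=o_p(m)$. It therefore suffices to treat the primed quantities. We drop the primes and write $B$ for $B'$.

(ii) For the diagonal, counting overlapping pairs gives $\mathbb E\{\mathrm{av}_j(y_a^2y_b^2)\}^2\lesssim(1+L^2/N_j)^2$. Hence
$$\sum_j\mathbb EB_{jj}^4\lesssim\sum_jh_j^2(h_j+L^2\delta\sqrt m)^2=o(m^2).$$

For the off-diagonal part, use $\hat s_j\le2\,\mathrm{av}_j(y_a^2)$. The matrix with entries $1(j\ne k)M_{jk}\{\mathrm{av}_j(y_a^2)\,\mathrm{av}_k(y_b^2)\}^{1/2}$ has the same nonzero eigenvalues as $(y_aA^\circ_{ab}y_b)$. So the fourth power of the operator norm of the off-diagonal part of $B$ is at most $16$ times
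$$\sum_{a,b,c,d}A^\circ_{ab}A^\circ_{bc}A^\circ_{cd}A^\circ_{da}\,y_a^2y_b^2y_c^2y_d^2 .$$
In the expectation of this sum, replace each squared factor by its mean. For four distinct slots, the total error is $O(\|A\|_F^4L^2/N)$ by Lemma A1(ii). The terms with $a=c$ or $b=d$ contribute, before or after the replacement, at most a constant times
$$L^2\sum_a\Big(\sum_bA_{ab}^2\Big)^2+L^4\sum_{a,b}A_{ab}^4.$$
By (A2), both quantities are $o(m^2)$. After the replacement, the sum is $\mathrm{tr}\{(A^\circ D)^4\}=O(m)$, where $D=\mathrm{diag}(\mathbb Ey_a^2)$. This proves (ii).

(iii) We have $\hat s_j=\mathrm{av}_j(y_a^2-y_ay_b)$ for $N_j\ge2$, and $\hat q_j=\mathrm{av}_j(y_a^2y_b^2-2y_a^2y_by_c+y_ay_by_cy_d)$ for $N_j\ge4$. By (A2), Lemma A2 applies to each resulting sum after division by $m$. Up to $o_p(m)$, it gives
$$\sum_{j\ne k}B_{jk}^2=\sum_{j\ne k}M_{jk}^2s_js_k,\qquad\sum_{N_j\ge4}B_{jj}^2=\sum_{N_j\ge4}\omega_jh_j^2\sigma_j^4,\qquad\tilde w=\sum_{j\in\mathcal S}\omega_jh_j^2(\sigma_j^2+\mu_j^2)^2 .$$
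Replacing $s_j$ by $\sigma_j^2$ in the first sum costs $O(\beta)$. The arms in $\mathcal S$ contribute $\hat\rho\tilde w$ to $\|\hat B\|_F^2$, and this is the point of $[0,\tilde w]$ nearest to $\hat w$. It equals $w+o_p(m)$, by Lemma A5 and because $\tilde w\ge w+o_p(m)$.

(iv) The second claim follows entry by entry from Lemma A2, since $|F_{jk}F_{jl}|\le h_j$.

For the first claim, only the diagonals differ. We have $|\omega_j\hat q_j-\hat s_j^2|\lesssim N_j^{-1}\mathrm{av}_j(y_a^4)$. This is immediate for $N_j\le3$. For $N_j\ge4$, note that $\hat s_j^2$ averages the kernel of $\hat q_j$ over all pairs of pairs, and a fraction $O(1/N_j)$ of these overlap. Since $(\sqrt s-\sqrt t)^2\le|s-t|$,
$$\mathbb E\sum_j(B_{jj}-h_j\hat s_j)^2\lesssim L^2\sum_jh_j^2/N_j\le L^2\delta m^{3/2}\to0 .\qquad∎$$

## A2. Proofs of the Main Theorems

### Proof of Theorems 1 and 2

By passing to subsequences, we may assume that $m$ is constant or that $m\to\infty$.

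**Sampling distribution for constant $m$.** Assume $H_{0\rm N}$. Then $F^\top Z=\sum_aN_{j(a)}^{-1/2}F_{j(a)}e_a$, where $F_j^\top$ is row $j$ of $F$. Along a further subsequence,
$$\mathrm{Cov}(F^\top Z)\to V_0,\qquad F^\top\mathrm{diag}(s_j)F\to V.$$
By (A1), $V_0\preceq V$. Also $V\ne0$, because $c_0m\le v\lesssim\sum_jh_j\sigma_j^2$.

We use the theorem of Bolthausen (1984). Let $(d_{ai})$ be an array with zero row and column sums, and let $\sum_ad_{aI_a}$ have variance $\varsigma^2>0$. Then the standardized sum is within an absolute constant times $\sum|d_{ai}|^3/(N\varsigma^3)$ of $\mathcal N(0,1)$ in Kolmogorov distance.

A unit linear combination of $F^\top Z$ equals $\sum_a\lambda_ae_a'+o_p(1)$, with $\sum\lambda_a^2=1$ and $\max\lambda_a^2\le\delta\sqrt m$. Centering its array over slots leaves the sum unchanged and gives $\sum|d_{ai}|^3/N\lesssim L\sqrt\delta\to0$. If the limiting variance is zero, the combination tends to zero in probability. Hence $F^\top Z$ converges in distribution to $\zeta\sim\mathcal N(0,V_0)$.

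Now $Q=|F^\top Z|^2-\mathrm{tr}(F^\top\hat DF)$, and $\hat D^{1/2}M\hat D^{1/2}$ has the same nonzero eigenvalues as $F^\top\hat DF$. By Lemma A6(iv), the reference law in (2) converges weakly in probability to the law of $\xi^\top V\xi-\mathrm{tr}\,V$. Let $G_V$ be the continuous distribution function of $\xi^\top V\xi$. It follows that $T$ converges in distribution to $G_V(|\zeta|^2)$.

The ordered eigenvalues of $V_0$ are at most those of $V$. So this limit is stochastically no larger than a uniform variable.

Under the conditions of Theorem 2, $V$ is invertible. Then $X^2=Z^\top F(F^\top\hat DF)^{-1}F^\top Z$ converges in distribution to $\zeta^\top V^{-1}\zeta$. This has the stated form, with the $a_l$ equal to the eigenvalues of $V^{-1}V_0$.

If $y_i(j)$ does not depend on $j$, then $\mu=0$. Moreover $V_0=V$ is a positive multiple of $I_m$, because $F^\top\Delta^{-1/2}1_J=0$. In that case the limits of $T$ and $X^2$ are uniform and $\chi^2_m$.

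**Sampling distribution for $m\to\infty$.** Suppose first that $\theta^2+\beta=O(\sqrt m)$. By Lemma A6(ii,iii) and Lyapunov's theorem, the reference law divided by $\sqrt v$ converges weakly in probability to $\mathcal N(0,1)$. With Lemma A3,
$$T=\Phi\Big(\frac{\theta^2-\beta}{\sqrt v}+\frac{e^\top Ae}{\sqrt v}\Big)+o_p(1), \tag{A5}$$
and the last fraction is asymptotically standard Normal by Lemma A4.

Under $H_{0\rm N}$, we have $\theta=0$. So every limit law of $T$ is stochastically no larger than the uniform law. The limit is uniform if $\beta=o(\sqrt m)$, and in particular if $y_i(j)$ does not depend on $j$.

Suppose instead that $\theta=0$ and $\beta/\sqrt m\to\infty$. Lemma A3 gives $Q/\sqrt m\to-\infty$ in probability. Chebyshev's inequality and Lemma A6(i) then give $T\to0$ in probability.

**Randomization distribution.** Given $W$, the variable $T_\pi$ is the statistic of a new experiment on the table $y_i^*(j)=R_i$. This table does not depend on $j$. We check Assumption 1 for it.

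By truncation and Lemma A2, its variance is
$$\sigma_*^2=N^{-1}\sum_ay_a^2-\bar y^2=\sum_jN_j(\sigma_j^2+\mu_j^2)/N+o_p(1).$$
The leading term lies in $[c_0,1/c_0]$. The value of $v$ for this table is $2\sigma_*^4\|A\|_F^2\ge\sigma_*^4c_0^3m$.

On the event $4\delta\bar y^2\le\varepsilon$, whose probability tends to one,
$$N^{-1}\sum_aR_a^2\,1(\delta R_a^2>\varepsilon)\le4N^{-1}\sum_ay_a^2\,1(4\delta y_a^2>\varepsilon).$$
The expectation of the right side tends to zero by Assumption 1(iii).

Place all the experiments on one probability space. Every subsequence has a further subsequence along which the convergences above hold almost surely, for all rational $\varepsilon>0$. Along it, the imputed tables almost surely satisfy Assumption 1. By the previous two steps, the conditional law of $T_\pi$ tends to the uniform law. For constant $m$, that of $X_\pi^2$ tends to $\chi^2_m$. This proves Theorem 1(a) and the first claim of Theorem 2.

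**Conclusion.** Theorem 1(a) gives
$$p=1-T+o_p(1). \tag{A6}$$
Theorem 1(b,c) now follows from the sampling distributions. The same argument with the $\chi_m^2$ distribution function completes Theorem 2. ∎

### Proof of Theorem 3

(b) Take $\kappa\ge2$, so that $\beta\le\theta^2/2$. Note that $\bar s\ge c_0$. Lemma A3 and Chebyshev's inequality give
$$\mathbb P(Q<\theta^2/4)\le c_1/\kappa+o(1)$$
for an absolute constant $c_1$. On the complementary event, $1-T\le32\|\hat B\|_F^2/\theta^4$.

Pass to a subsequence. If $\theta^2/\sqrt m\to\infty$, this bound is $o_p(1)$ by Lemma A6(i). If $\theta^2=O(\sqrt m)$, Lemma A6(iii) or (iv) gives $\|\hat B\|_F^2\le2\bar s^2m+o_p(m)$, so the bound is at most $64/\kappa^2+o_p(1)$. Now use (A6) and take $\kappa$ large.

(a) Here $\beta=o(\sqrt m)$. Along subsequences with $\theta^2=O(\sqrt m)$, use (A5), (A6) and Lemma A4. Along subsequences with $\theta^2/\sqrt m\to\infty$, use (b). ∎

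### Proof of Theorem 4

We may take $z=0$, since we can add $z$ to every row of the tables below.

In (a) and (b) we draw a null table and an alternative table at random. With probability tending to one, they satisfy Assumption 2 with common constants, and the alternative has the stated properties. Validity bounds the average null rejection probability by $\alpha+o(1)$; to see this, apply the definition to a nearly worst such table for each $N$. Some such alternative table has power at most the average power plus $o(1)$. So it suffices to bound the average power.

(a) Let $v_t$ be $v$ with $t_j$ in place of $\sigma_j^2$. By (1) and (A7) below, $v_t$ has exact order $m$. Put $\epsilon=2\tau/\sqrt{v_t}$. Let $j^*$ be a largest arm, and put $t_j^\circ=t_j1(j\ne j^*)$. Define
$$\Gamma_{jk}=\epsilon\,t_j^\circ t_k^\circ\Big\{M_{jk}+\frac{h_j\,1(j=k\notin\mathcal U)}{\max(N_j-1,1)}\Big\},\qquad t_j^+=t_j+\frac{\epsilon\,(t_j^{\circ})^2h_j}{\max(N_j-1,1)} .$$
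The matrix $\Gamma$ is positive semi-definite, with $\|\Gamma\|=O(\epsilon)$.

Let $g_{ij}$ be independent standard Normal variables with column means $\bar g_j$. Let $\nu\sim\mathcal N(0,\Gamma)$ be independent of them. The null and alternative tables are
$$Y_i(j)=(t_j^+)^{1/2}(g_{ij}-\bar g_j)\qquad\text{and}\qquad Y_i(j)=t_j^{1/2}(g_{ij}-\bar g_j)+N_j^{-1/2}\nu_j .$$

Rosenthal's inequality and a union bound over $J\le N$ columns show that the second and fourth column moments of $g_{ij}-\bar g_j$ converge to $1$ and $3$ in probability, uniformly in $j$. Also $\mathbb E\sum_j\nu_j^6\lesssim\epsilon^3m\to0$.

Under the alternative, $\theta^2=\nu^\top M\nu$. Its mean is
$$\mathrm{tr}(M\Gamma)\ge\epsilon\{v_t/2-O(1)\}=\tau\sqrt{v_t}-o(1),$$
and its variance is at most $2m\|\Gamma\|^2=O(1)$. So the tables have the required properties.

Listed by slot, the observed outcomes are centered Gaussian and independent of $W$. Arm $j^*$ is independent of the other arms and has the same law in both cases, so we discard it. The remaining null covariance $\Sigma_0$ is block diagonal, with blocks $t_j^+(I-11^\top/N)$. Its eigenvalues are bounded away from zero because $N_j\le N/2$.

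Let $\Sigma_1$ be the alternative covariance, and put $t_a=t_{j(a)}$. Direct calculation gives
$$\Sigma_1-\Sigma_0=\epsilon\,(t_aA_{ab}t_b)+\mathrm{blockdiag}\{(t_j^+-t_j)11^\top/N\}.$$
The last term has Frobenius norm $O(\epsilon)$. Moreover, $\Sigma_0^{-1/2}-\mathrm{diag}(t_a^{-1/2})$ is the sum of a matrix with operator norm $O(\epsilon)$ and a matrix with Frobenius norm $O(1)$.

Hence $\Omega=\Sigma_0^{-1/2}(\Sigma_1-\Sigma_0)\Sigma_0^{-1/2}$ satisfies
$$\|\Omega\|\to0,\qquad\|\Omega\|_F^2=\epsilon^2v_t/2+o(1)\to2\tau^2.$$
Let $\lambda_l$ be the eigenvalues of $\Omega$. Under the null, the log likelihood ratio is distributed as
$$\frac12\sum_l\Big\{\frac{\lambda_l\xi_l^2}{1+\lambda_l}-\log(1+\lambda_l)\Big\},$$
which converges in distribution to $\mathcal N(-\tau^2/2,\tau^2)$. The Neyman–Pearson lemma and Le Cam's third lemma bound the average power by $\Phi\{\tau+\Phi^{-1}(\alpha)\}+o(1)$.

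(b) Fix $f\in\{-1,0,1\}^N$ with zero sum and at most one zero entry. For $j\notin\mathcal U$, put $Y_i(j)=f_i$ in both tables. For $j\in\mathcal U$, draw independent uniform permutations $\pi_j$. The null and alternative columns are
$$Y_i(j)=f_i+2f_{\pi_j(i)}\qquad\text{and}\qquad Y_i(j)=f_i+2f_{\pi_j(1)} .$$
Both tables satisfy Assumption 2. Each column in $\mathcal U$ is observed once, so the observed data have the same law in the two cases.

Under the alternative, $\theta^2$ has mean $\{4-o(1)\}h_{\mathcal U}$ and variance $O(h_{\mathcal U})$, while $\bar s\le5+o_p(1)$. This proves (b).

(c) For some $d>0$ and all large $N$, there is an arm $j$ with $h_j/N_j\ge d\sqrt m$. Then $N_j\le1/d$. With $f$ as in (b), take $Y_i(k)=f_i+\lambda\,1(k=j)$, where $\lambda=(\kappa/d)^{1/2}$. This table has $\theta^2=\lambda^2N_jh_j\ge\kappa\sqrt m$.

Fix a small $\gamma>0$, and subtract $\lambda N/\lfloor\gamma N\rfloor$ from $\lfloor\gamma N\rfloor$ entries of column $j$. The new table satisfies $H_{0\rm N}$ and Assumption 2. The observed data change with probability at most $\gamma/d$. So $\limsup\mathbb E\phi\le\alpha+\gamma/d$ at the original table. Let $\gamma\to0$. ∎

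## A3. Proofs of Other Results

**Proof of Proposition 1.** We have $\|A\|_F^2=m-\sum_{j\in\mathcal U}h_j^2+\sum_{j\notin\mathcal U}h_j^2/(N_j-1)$. Since $\sum_jh_j^2\le m$, it follows that
$$2\min_j\sigma_j^4\Big(m-\sum_{j\in\mathcal U}h_j^2\Big)\le v\le4\max_j\sigma_j^4\Big(m-\sum_{j\in\mathcal U}h_j^2\Big). \tag{A7}$$
So Assumption 1 implies the second half of (1). If $\delta\ge d>0$ along a subsequence, Assumption 1(iii) gives $\max_j\sigma_j^2\le\varepsilon/d+o(1)$ for every $\varepsilon$. This contradicts Assumption 1(ii).

Under Assumption 2 and (1), part (i) is immediate and part (ii) follows from (A7). The average in part (iii) is at most $\delta\varepsilon^{-1}N^{-1}\sum_iy_i(j)^4\to0$.

In the last case of the proposition, $\delta=O(1/N)$. The indicators in (iii) then vanish for large $N$, and (i) and (ii) follow as before. ∎

**Proof of Proposition 2.** Take $J$ even and $z=0$. Let $f_i=\pm1$ have zero sum, and put
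$$Y_i(j)=(1+j/J)f_i+N^{-3}\{i-(N+1)/2\}.$$
All column means are zero, Assumption 2 holds, and $\delta\to0$. The observed outcomes are distinct, so all group variances are positive. In the one-way layout,
$$X^2=\min_{t\in\mathbb R}\sum_jn\{\hat{\bar Y}(j)-t\}^2/\hat S(j,j).$$

By Lemma A1(ii) and Chebyshev's inequality, the number of arms in which all units have $f_i=1$ is $2^{-n}J\{1+o_p(1)\}$. The same holds for $f_i=-1$. Such arms have $\hat S(j,j)\le N^{-4}$, and the means of the two kinds differ by at least one. So $X^2\ge N^4$ with probability tending to one.

For every $W$, outcomes observed in different arms differ by at least $1/(2J)$. The probability that some permuted group coincides with an original group is at most $J^2/\binom Nn\to0$. Outside this event, every permuted group variance is at least $1/(8nJ^2)$, and so $X_\pi^2=O(N^3)$. Hence $p\to0$ in probability. ∎

**Proof of Proposition 3.** Since $m/2\le\sum_{j\in\mathcal U}h_j^2\le\delta m^{3/2}$, we have $m\to\infty$. By Lemma A1(iii), $\sigma_*^2=N^{-1}\sum_iR_i^2$ is bounded away from zero and infinity in probability. Lemma A3 gives
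$$Q=\theta^2-\beta+o_p(\theta^2+\beta)+O_p(\sqrt m).$$

Under $H_{0\rm N}$, the indicator is zero with probability tending to one, and then $p=1$.

If $\theta^2\ge2\bar s\,h_{\mathcal U}$, then $\theta^2-\beta\ge\theta^2/2\ge\bar sm/2$. So the indicator is one with probability tending to one. Lemma A1(iii) gives $\mathbb E(Q_\pi^2\mid W)\lesssim m\sigma_*^4$, and on that event $p=O(m^{-1/2})$. ∎
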